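\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{disclaimer}[thm]{Disclaimer}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
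\newcommand{\bv}{\mathbf{v}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\semb}{\overset{s}{\hookrightarrow}}

\begin{document}

\title[Stabilized ellipsoid obstructions]{Computing stabilized ellipsoid obstructions without symplectic field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siegel attached recursively defined structure coefficients to each pair of four-dimensional ellipsoids, and showed that every nonzero coefficient obstructs stabilized symplectic embeddings. We give a short proof of this theorem in full generality, using only transversality and Gromov compactness for spheres in a product of projective lines. The recursion turns out to say that an explicit function on a two-dimensional moduli space has as many zeros as poles. No virtual perturbations, gluing theorems, or $\mathcal{L}_\infty$ algebras are needed.
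\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

\subsubsection{Symplectic embeddings}

Put $\mu(y)=(\pi|y_1|^2,\dots,\pi|y_n|^2)$ for $y\in\C^n$, and let $E(a_1,\dots,a_n)=\{\sum_i\mu_i/a_i\le 1\}$. This paper concerns the following question.

\begin{problem}\label{prob}
Given $N\ge0$, when does $E(a,b)\times\C^N$ embed symplectically into $E(a',b')\times\C^N$?
\end{problem}

For $N\geq 1$ and $a'=b'$, the answer was found by McDuff and Siegel \cite{MS3}, after partial results in \cite{HK,CGH,CGHM,McD}. For arbitrary parameters, the main theorem of Siegel's paper \cite[Thm.~1.3.1]{S1} supplies an infinite list of obstructions, one for each nonzero output of a combinatorial recursion. Our purpose is to give a simpler proof of that theorem.

\subsubsection{Obstructions from curves}

The proof in \cite{S1} has three ingredients:
\begin{itemize}
\item the filtered $\mathcal{L}_\infty$ structure on linearized contact homology, with its cobordism maps and its behavior under stabilization \cite{S2};
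\item an algebraic model of this structure for convex toric domains \cite[Thm.~1.2.2]{S1}, whose proof is deferred to a sequel which, to our knowledge, has not appeared;
\item a filtered canonical model in the case of ellipsoids.
\end{itemize}
Mikhalkin and Siegel \cite{MiS} later computed the cobordism maps between ellipsoids by another method, based on stationary descendants. Both approaches work within symplectic field theory (SFT) and assume a virtual perturbation scheme for it.

Classical methods have so far covered special cases. McDuff and Siegel \cite[Thms.~A, B]{MS2} obtain stable obstructions from counts of curves with a cusp, under semipositivity and arithmetic hypotheses. The comparison of their counts with the recursion again goes through SFT.

\subsection{From algebra to geometry}\label{subsec:alg}

We first recall the recursion. For $v=(i,j)\in\Z^2_{\ge0}$, put $|v|=i+j$ and $v!=i!\,j!$. For $a,b>0$ and $\ell\ge1$, put
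\[
c_\ell(a,b):=\min_{\substack{i+j=\ell\\ i,j\in\Z_{\geq 0}}}\max\{ai,bj\},
\]
and let $\Gamma_\ell=\Gamma^{a,b}_\ell$ be a pair $(i,j)$ attaining the minimum. In \cite{S1} ties are broken by slightly increasing $b$, but any choice will do.

A {\bf tuple} is a nonempty list $\bv=(v_1,\dots,v_k)$ of nonzero vectors in $\Z^2_{\ge0}$. It is {\bf minimal} if each entry is one of the $\Gamma_\ell$. We put
\[
\ell(\bv):=|v_1|+\dots+|v_k|+k-1 .
\]
Functions of tuples will always be symmetric and $\Q$-valued.

\begin{definition}
A function $f$ is {\bf balanced} if, whenever $v_1=(i,j)$ with $i,j\ge1$, we have
\begin{multline}\label{eq:bal}
j\,f((i-1,j),v_2,\dots,v_k)-i\,f((i,j-1),v_2,\dots,v_k)\\
+\sum_{m=2}^k\det(v_1,v_m)\,f(v_1+v_m,v_2,\dots,\widehat{v_m},\dots,v_k)=0 .
\end{multline}
We denote by $\phi=\phi_{a,b}$ the balanced function which equals $1$ on minimal tuples of length one and $0$ on all longer minimal tuples.
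\end{definition}

Existence and uniqueness of $\phi$ are proved in Lemma~\ref{lem:exp}. In this notation, Siegel's maps \cite[Construction~3.2.1]{S1} act on his generators $\beta_v$ and $A_\ell$ by
\[
\Phi^k_{a,b}(\beta_{v_1},\dots,\beta_{v_k})=\frac{\phi_{a,b}(\bv)}{C_{\ell(\bv);a,b}}\,A_{\ell(\bv)},
\qquad
\Psi^1_{a,b}(A_\ell)=C_{\ell;a,b}\,\beta_{\Gamma^{a,b}_\ell},
\]
and $\Psi^k_{a,b}=0$ for $k\ge2$. Here the $C_{\ell;a,b}$ are arbitrary nonzero constants. Indeed, conditions (1), (3) and (4) for $\Phi_{a,b}$ in that construction amount to the conditions defining $\phi$. Therefore
\begin{equation}\label{eq:coeff}
\big\langle(\Phi_{a,b}\circ\Psi_{a',b'})^k(A_{i_1},\dots,A_{i_k}),\,A_{i_1+\dots+i_k+k-1}\big\rangle
\end{equation}
is a nonzero multiple of $\phi_{a,b}(\Gamma^{a',b'}_{i_1},\dots,\Gamma^{a',b'}_{i_k})$.

It costs nothing to allow as target any {\bf convex toric domain} $X_\Omega=\mu^{-1}(\Omega)\subset\C^2$. This means that $\Omega\subset\R^2_{\geq 0}$ and that $\{m\in\R^2:(|m_1|,|m_2|)\in\Omega\}$ is a compact convex body. For $v\in\Z^2_{\ge0}$, put $\|v\|^*_\Omega=\max_{m\in\Omega}\langle m,v\rangle$. When $X_\Omega=E(a',b')$, we have $\|(i,j)\|_\Omega^*=\max\{a'i,b'j\}$. All of the geometry in this paper goes into the next statement.

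\begin{prop}\label{prop:key}
Fix integers $N\ge0$ and $p,q\ge1$. There is a function $T_{p,q}$ of tuples with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $T_{p,q}$ is balanced.
\item $T_{p,q}(v)=(p-1)!\,(q-1)!/v!$ for every single vector $v$ with $|v|=p+q-1$.
\item If $T_{p,q}(\bv)\ne0$, then any symplectic embedding $E(a,b)\times\C^N\semb X_\Omega\times\C^N$ satisfies
\[
\min\{pa,qb\}\le\sum_{j=1}^k\|v_j\|^*_\Omega .
\]
\end{enumerate}
\end{prop}

The number $T_{p,q}(\bv)$ counts rational curves in $\C^{2+N}$ whose first two coordinates have poles of orders $v_1,\dots,v_k$ and vanish to orders $p$ and $q$ at a marked point. We do not assume that $p$ and $q$ are coprime.

Two observations keep the proof short. Firstly, the terms of \eqref{eq:bal} come from collisions of marked points in a region where the almost complex structure is standard. These are interior points of a moduli space, so there is nothing to glue. Secondly, we never have to identify $\phi$ with a curve count. Every balanced function can be expanded in products of values of $\phi$. For $T_{p,q}$, the unknown coefficients of this expansion are controlled by applying (c) to the \emph{identity} embedding of $E(a,b)\times\C^N$. In particular, $N$ stays fixed and no stabilization theorem is required.

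\begin{remark}[Sources of the ideas]
Trading Reeb orbits of ellipsoids for pole orders is an idea of Mikhalkin and Siegel \cite{MiS}. The function $\epsilon$ in \S\ref{sec:bal} is their descendant formula, and they also discuss its relation to the recursion. The $(p,q)$ constraint and the inequality \eqref{eq:hidden} are due to McDuff and Siegel \cite[\S1.3]{MS2}. Our treatment of the equality case resembles that of components inside the divisor in relative Gromov--Witten theory \cite{Gat}. We achieve transversality in the manner of Cieliebak and Mohnke \cite{CM}, with perturbations parametrized using Kapranov's rational normal curves \cite{Kap}. Comparing the zeros and poles of a product of cross ratios is the mechanism behind the WDVV equations \cite{KM}. The area estimate is a form of the Lelong--Jensen formula (cf.\ \cite{Dem}).
\end{remark}

\subsection{Main results}

\subsubsection{Symplectic embeddings}

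We prove the following in \S\ref{subsec:proof}.

\begin{thm}\label{thm:main}
Let $a,b>0$, let $X_\Omega$ be a convex toric domain, and suppose that $E(a,b)\times\C^N\semb X_\Omega\times\C^N$ for some $N\ge0$. Then every tuple $\bv$ with $\phi_{a,b}(\bv)\ne0$ satisfies
\[
\sum_{j=1}^k\|v_j\|^*_\Omega\ \ge\ c_{\ell(\bv)}(a,b).
\]
\end{thm}

Taking $X_\Omega=E(a',b')$ and $v_j=\Gamma^{a',b'}_{i_j}$ gives exactly Siegel's theorem.

\begin{cor}[{\cite[Thm.~1.3.1]{S1}}]
Let $a,b,a',b'>0$ and $k,i_1,\dots,i_k\in\Z_{\ge1}$, and suppose that the coefficient \eqref{eq:coeff} is nonzero. If $E(a,b)\times\C^N\semb E(a',b')\times\C^N$ for some $N\ge0$, then
\[
\sum_{j=1}^k c_{i_j}(a',b')\ \ge\ c_{i_1+\dots+i_k+k-1}(a,b).
\]
\end{cor}

\subsubsection{Enumerative geometry}

In the coprime case the structure coefficients are themselves curve counts, as we show in \S\ref{sec:enum}.

\begin{cor}\label{cor:enum}
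Let $\gcd(p,q)=1$ and $(a,b)=(q,p)$, and choose $\Gamma_{p+q-1}=(p,q-1)$ as in \cite{S1}. Then $\phi_{a,b}(\bv)=p\,T_{p,q}(\bv)$ whenever $\ell(\bv)=p+q-1$.
\end{cor}

\begin{disclaimer}[On scope]
We use only definitions from \cite{S1}. Its applications to polydisks, and its statements about the SFT cobordism maps themselves, are not reproved here. The facts about pseudoholomorphic curves which we quote are the textbook ones in \S\ref{subsec:rec}.
\end{disclaimer}

\section{Balanced functions}\label{sec:bal}

In \S\ref{subsec:exp} we construct $\phi$ and expand every balanced function in terms of it. In \S\ref{subsec:pq} we choose the pair $(p,q)$ to which Proposition~\ref{prop:key} will be applied. The numbers $a,b$ are fixed throughout.

\subsection{An expansion formula}\label{subsec:exp}

For a nonempty $I\subset\{1,\dots,k\}$, put $\bv_I=(v_j)_{j\in I}$ and $\ell_I=\ell(\bv_I)$. Given functions $f$ and $g$, define
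\[
(f*g)(\bv):=\sum_{\{I_1,\dots,I_r\}}f(\Gamma_{\ell_{I_1}},\dots,\Gamma_{\ell_{I_r}})\,g(\bv_{I_1})\cdots g(\bv_{I_r}),
\]
where the sum is over all partitions of $\{1,\dots,k\}$ into nonempty blocks.

\begin{lemma}\label{lem:exp}
The function $\phi$ exists and is unique. Every balanced $f$ satisfies $f=f*\phi$.
\end{lemma}

\begin{proof}
Modulo values on shorter tuples, \eqref{eq:bal} lets us move any entry one step along its line $|v|=\text{const}$, at the cost of a nonzero factor. By induction on length, a balanced function is thus determined by its values on minimal tuples. This proves uniqueness.

Write $\calB f(\bv)$ for the left side of \eqref{eq:bal}. Each tuple $\bv'$ appearing in it has $\ell(\bv')=\ell(\bv)-1$. Partitions of the tuple in which $v_1$ and $v_m$ have been merged correspond to partitions of $\{1,\dots,k\}$ with $1$ and $m$ in the same block. Grouping terms by partition, with $1\in I_1$, we get
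\begin{equation}\label{eq:leib}
\calB(f*g)(\bv)=\sum_{\{I_1,\dots,I_r\}}f(\Gamma_{\ell_{I_1}-1},\Gamma_{\ell_{I_2}},\dots,\Gamma_{\ell_{I_r}})\;\calB g(\bv_{I_1})\,g(\bv_{I_2})\cdots g(\bv_{I_r}).
\end{equation}

The function $\epsilon(\bv):=1/(v_1+\dots+v_k)!$ is balanced. Indeed, if $v_1+\dots+v_k=(d_1,d_2)$, then
\[
d_1!\,d_2!\;\calB\epsilon(\bv)=jd_1-id_2+\det\big(v_1,(d_1,d_2)\big)=0 .
\]
In $(\epsilon*\phi)(\bv)$, the value $\phi(\bv)$ has a nonzero coefficient and the other terms involve shorter tuples. We may therefore define $\phi$ recursively by $\epsilon*\phi=\epsilon$. By \eqref{eq:leib} and induction on length, $\calB\phi=0$. Clearly $\phi(\Gamma_\ell)=1$. If $\bv$ is minimal of length at least two, then by induction only the finest and coarsest partitions contribute to $(\epsilon*\phi)(\bv)$. The finest contributes $\epsilon(\bv)$, so $\phi(\bv)=0$. This proves existence.

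Finally, $f*\phi$ is balanced by \eqref{eq:leib}, and it agrees with $f$ on minimal tuples.
\end{proof}

\subsection{Choosing the contact orders}\label{subsec:pq}

\begin{lemma}\label{lem:pq}
For each $\ell\ge1$ there are integers $p,q\ge1$ with $p+q=\ell+1$ and $\min\{pa,qb\}\ge c_\ell(a,b)$.
\end{lemma}

\begin{proof}
Let $p$ be the least integer with $pa\ge c_\ell$, and put $q=\ell+1-p$. Since $0<c_\ell\le\ell a$, we have $p,q\geq 1$. By definition $\max\{(p-1)a,qb\}\ge c_\ell$, and hence $qb\ge c_\ell$.
\end{proof}

\section{Counting spheres with prescribed poles}\label{sec:curves}

After some recollections, we set up our moduli spaces in \S\ref{subsec:mod} and study their degenerations in \S\ref{subsec:cpt}. We define $T_{p,q}$ in \S\ref{subsec:count}, and we prove parts (a) and (b) of Proposition~\ref{prop:key} in \S\ref{subsec:rel} and \S\ref{subsec:one}. Throughout, $N,p,q$ are fixed and $n=N+2$.

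\subsection{Analytic recollections}\label{subsec:rec}

Besides elliptic regularity and the Sard--Smale theorem, we use the following two facts from \cite[Chs.~2--5, App.~C]{MSa}.
\begin{itemize}
\item[(F)] A real Cauchy--Riemann operator $W^{1,4}\to L^4$ on a complex bundle of rank $n$ and degree $d$ over $\CP^1$ is Fredholm of index $2n+2d$. Its determinant line is canonically oriented by deformation to a complex linear operator. An element of its cokernel which vanishes on a nonempty open set is zero.
\item[(G)] Let $J^\nu\to J$ be a $C^\infty$ convergent sequence of tame almost complex structures on a closed symplectic manifold. Any sequence of nonconstant $J^\nu$-holomorphic spheres of bounded area, with one marked point, has a subsequence converging to a stable $J$-holomorphic map from a tree of spheres. Each component is, away from its nodes, the $C^\infty_{\mathrm{loc}}$ limit of M\"obius reparametrizations of the sequence. Its nodes are the points where area concentrates. The convergence is uniform across the nodes, and no area is lost.
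\end{itemize}

\subsection{The moduli spaces}\label{subsec:mod}

Let $M=(\CP^1)^n\supset\C^n$, with its standard complex structure $J_0$. Let $\omega$ be a product of area forms which is standard on the open unit polydisk $\D^n$.

A {\bf label set} is a finite set $S$ with nonzero {\bf charges} $v_s\in\Z^2\times\{0\}\subset\Z^n$, $s\in S$, whose sum is zero. Put $\PP_S=\PP(\C^S)$. Let $\calJ_S$ be the space of smooth families $J=(J_w)_{w\in\PP_S}$ of $\omega$-tame almost complex structures on $M$ which equal $J_0$ outside one compact subset of $\D^n\setminus\{0\}$. Paths and convergent sequences in $\calJ_S$ are required to have a common such subset. Since tame complex structures on a vector space form a contractible space, $\calJ_S$ is path connected.

Let $x\in\C^{S'}$ for some nonempty $S'\subset S$, and let $\#x$ denote the number of \emph{distinct} points among the $x_s$. Define a holomorphic map $\kappa_x:\CP^1\to\PP_S$ by
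\[
\kappa_x(z)=[w_s]_{s\in S},\qquad w_s=\frac1{z-x_s}\ \text{ for }s\in S',\qquad w_s=0\ \text{ for }s\notin S'.
\]
It has degree $\#x-1$, and it is unchanged if the same affine map is applied to $z$ and $x$. If $x_s\ne x_t$ then $w_s/w_t$ is a M\"obius transformation, so $\kappa_x$ is an embedding when $\#x\ge2$.

\begin{definition}
A {\bf $J$-curve with labels $S'$} is a pair $(x,u)$, where $x\in\C^{S'}$ and $u=(u_1,\dots,u_n):\CP^1\to M$ is a nonconstant smooth map with $u(\infty)=0$, such that
\begin{gather}
du\circ\jj=J_{\kappa_x(z)}(u(z))\circ du,\label{eq:CR}\\
\operatorname{div}(1-u_i)=-\sum_{s\in S'}v_{s,i}\,[x_s]\qquad(i=1,\dots,n).\label{eq:div}
\end{gather}
Here $\jj$ is the complex structure of $\CP^1$. Curves which differ by an affine reparametrization are identified.
\end{definition}

Note that $u$ is holomorphic near $\infty$ and near $u^{-1}(M\setminus\D^n)$. By the identity theorem, $1-u_i$ has finitely many zeros and poles, so \eqref{eq:div} makes sense. It forces the charges in $S'$ to sum to zero. Since $u$ has positive area, some $u_i$ has positive degree. Hence $u$ has a pole and $\#x\ge2$.

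Let $p(u),q(u)\in\{1,2,\dots,\infty\}$ be the orders of vanishing of $u_1,u_2$ at $\infty$. We say that $u$ has {\bf contact} $(p',q')$ if $p(u)\ge p'$ and $q(u)\ge q'$, and we put
\[
\ind(x,u):=2\big(\#x-p(u)-q(u)\big).
\]
If $(p(u),q(u))$ is finite and proportional to $(p,q)$, we also put
\[
\rho(u):=(u_1^q/u_2^p)(\infty)\in\C^* .
\]
Two curves {\bf match} if their sets of labels are disjoint and their values of $\rho$ are defined and equal.

\subsubsection{The Fredholm problem}

Condition \eqref{eq:div} says that
\begin{equation}\label{eq:zeta}
1-u_i=e^{\zeta_i}\prod_{s\in S'}(z-x_s)^{-v_{s,i}}
\end{equation}
for a unique smooth $\zeta:\CP^1\to\C^n$ with $\zeta(\infty)=0$. We take $x$ and $\zeta\in W^{1,4}$ as the unknowns. In the frame $(y_i-1)\partial_{y_i}$, equation \eqref{eq:CR} becomes
\begin{equation}\label{eq:log}
\theta+J_{\kappa_x}(u)\circ\theta\circ\jj=0,\qquad\text{where }\ \theta=d\zeta-\sum_{s\in S'}\frac{v_s\,dz}{z-x_s}.
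\end{equation}
Wherever $J=J_0$, the left side is just $2\bar\partial\zeta$. It is therefore a smooth function of $(x,\zeta)$, with values in $L^4$, in each of the following two situations.
\begin{itemize}
\item The configuration $x$ varies in a {\bf stratum}, meaning that $S'$ and the pattern of coincidences among the $x_s$ are fixed. At each $x_s$, either $\theta$ has no pole or $u(x_s)\notin\D^n$.
\item The configuration $x$ varies freely near a {\bf safe} configuration. This means that for each of its points $z_0$ there is an $i$ such that the numbers $v_{s,i}$ with $x_s=z_0$ are not all zero and no two of them have opposite signs. By \eqref{eq:zeta}, $u_i$ then stays near $1$ or near $\infty$ on a fixed disk around $z_0$ under all small changes of $(x,\zeta)$.
\end{itemize}
Configurations of distinct points are safe, because all charges are nonzero.

The linearization of \eqref{eq:log} in $\zeta$ is a real Cauchy--Riemann operator $D$ on a trivial bundle, and it is standard near $\infty$. By (F), it has index zero once we impose $\zeta(\infty)=0$. Contact $(p',q')$ is the vanishing of $p'+q'-2$ further Taylor coefficients, which we extend to nonsolutions by Cauchy integrals. We divide by the affine group by placing two distinct points of $x$ at $0$ and $1$. Thus the curves in a given stratum with contact $(p',q')$ form a space of expected dimension
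\begin{equation}\label{eq:dim}
2\,\#x-4-2(p'+q'-2)=2(\#x-p'-q').
\end{equation}
The strata, the spaces of Taylor coefficients and the affine group are all complex. So (F) canonically orients each of these spaces wherever it is cut out transversely.

\subsubsection{Transversality}

Call $J$ {\bf regular} if all of these spaces are cut out transversely, and if $\rho(u)=\rho(u')$ is a transverse condition on pairs of curves with disjoint labels, given strata, and given exact contact orders proportional to $(p,q)$. Define regular paths in $\calJ_S$ in the same way.

\begin{lemma}\label{lem:reg}
Let $U$ be an open set, relatively compact in $\D^n\setminus\{0\}$, which separates $0$ from $M\setminus\D^n$. Any $J\in\calJ_S$ becomes regular after an arbitrarily small perturbation vanishing outside $U$. Any two regular elements are joined by a regular path.
\end{lemma}

\begin{proof}
Every curve $(x,u)$ crosses $U$, so there is a nonempty open set of points $z$ with $u(z)\in U$ and $du(z)\ne0$. A variation $\dot J$ adds the term $\dot J\circ\theta\circ\jj$ to the linearized equation. This term can take any value at such a point $z$. Since $\kappa_x$ is an embedding, it can also be supported arbitrarily close to $z$.

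For $m\ge0$, the operator $D$ induces a Cauchy--Riemann operator $D_m$ on the bundle twisted by $\mathcal{O}(-m[\infty])$. A cokernel element of $D_m$ which annihilates all the above terms vanishes on an open set, so it is zero by (F). Thus $(\xi,\dot J)\mapsto D_m\xi+\dot J\circ\theta\circ\jj$ is onto. For $m=0$, this shows that the universal solution space is a Banach manifold.

Now let $\xi_0$ be holomorphic near $\infty$, with its first $m$ Taylor coefficients prescribed. Then $D\xi_0$ vanishes near $\infty$, so we can solve $D_m\xi+\dot J\circ\theta\circ\jj=-D\xi_0$. The pair $(\xi_0+\xi,\dot J)$ is tangent to the universal space and has the prescribed coefficients. Hence any finite set of Taylor coefficients at $\infty$ defines a submersion on the universal space.

If two curves have disjoint labels, their maps $\kappa_x$ have disjoint images. They can then be varied independently, so the same conclusion holds for pairs. The contact and matching conditions are regular equations in these coefficients, and there are countably many of them. The Sard--Smale theorem now gives the first claim. The same argument applies to paths with fixed regular endpoints.
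\end{proof}

The dimensions \eqref{eq:dim} are even, and matching has codimension two. So if $J$ is regular, or lies on a regular path, then
\begin{equation}\label{eq:generic}
\begin{gathered}
\text{every curve has index at least }0,\\
\text{every matching pair has total index at least }2.
\end{gathered}
\end{equation}
In particular all contact orders are finite. If $J$ itself is regular, equality in \eqref{eq:generic} holds for only countably many curves and pairs.

\subsection{Degenerations}\label{subsec:cpt}

We will only need those components of a Gromov limit which are nearest to the point $\infty$.

\begin{lemma}\label{lem:cpt}
Let $J^\nu\to J$ in $\calJ_S$, and let $(x^\nu,u^\nu)$ be $J^\nu$-curves with labels $S$ and contact $(p,q)$. After passing to a subsequence, there are $J$-curves $(\hat x^\alpha,\hat u^\alpha)$, $\alpha=1,\dots,r$, with $r\ge1$ and with pairwise disjoint sets of labels $S_\alpha\subset S$, such that the following hold.
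\begin{enumerate}[label=(\roman*)]
\item For each $\alpha$ there are affine reparametrizations after which $x^\nu_s\to\hat x^\alpha_s$ for $s\in S_\alpha$, and $x_s^\nu\to\infty$ for $s\notin S_\alpha$.
\item The excess $\ex:=\sum_\alpha\big(p(\hat u^\alpha)+q(\hat u^\alpha)\big)-p-q$ is nonnegative. If it is zero, then any two of these curves match.
\item If $S_1=S$, then $\hat u^1$ has contact $(p,q)$. If moreover $\hat x^1$ is safe, then the functions $\zeta^\nu$ converge in $C^\infty$ to that of $\hat u^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maps $(u^\nu,\kappa_{x^\nu})$ are holomorphic spheres in $M\times\PP_S$, for the tame structures given at $(y,w)$ by the sum of $J^\nu_w(y)$ and the standard structure of $\PP_S$. Their degrees are bounded in terms of the charges. Apply (G) with $\infty$ as the marked point.

Let $G$ be the maximal connected union of components of the limit which contains the marked point and on which the map to $M$ is constant. If there is no such component, let $G$ be the marked point. The areas of the $u^\nu$ are bounded away from zero, so $G$ is not the whole tree. Let $\hat u^1,\dots,\hat u^r$ be the nonconstant maps to $M$ on the components adjacent to $G$, each parametrized so as to meet $G$ at $\infty$. In these coordinates the marked point tends to $\infty$, so the reparametrizations in (G) can be taken to be affine.

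Consider the disks $\{|z|<R\}$ in these $r$ coordinates, and let $\Sigma^\nu\ni\infty$ be the complement of their union. If $R$ is large and then $\nu$ is large, the disks have disjoint closures and $u^\nu(\Sigma^\nu)$ is close to $0$. In particular, $u^\nu$ is holomorphic on the connected surface $\Sigma^\nu$.

Pass to a subsequence and use (i) to define $S_\alpha$ and $\hat x^\alpha$. The $S_\alpha$ are disjoint because the disks are. Winding numbers of $1-u_i^\nu$ along small circles pass to the limit, so $\hat u^\alpha$ satisfies \eqref{eq:div}. As $\hat u^\alpha$ has positive area, it has a pole, and so $S_\alpha\ne\varnothing$. The formula for $\kappa$ then gives $\kappa_{x^\nu}\to\kappa_{\hat x^\alpha}$ off a finite set. Hence $\hat u^\alpha$ satisfies \eqref{eq:CR}.

(ii) Write $p_\alpha,q_\alpha$ for the contact orders of $\hat u^\alpha$. We may assume they are finite. Let $h$ be a polynomial such that each $h\circ\hat u^\alpha$ has an isolated zero at $\infty$. By the argument principle, for large $R$ and then large $\nu$ we have
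\begin{equation}\label{eq:arg}
\#\{\text{zeros of }h\circ u^\nu\text{ in }\Sigma^\nu\}=\sum_\alpha\ord_\infty(h\circ\hat u^\alpha).
\end{equation}
Take $h=y_1^q-cy_2^p$ with $c\in\C$ generic. Since $h\circ u^\nu$ vanishes to order at least $pq$ at $\infty$, we get
\begin{equation}\label{eq:hidden}
pq\le\sum_\alpha\min\{qp_\alpha,pq_\alpha\}.
\end{equation}
A minimum is at most a weighted average, so
\begin{equation}\label{eq:avg}
\min\{qp_\alpha,pq_\alpha\}\le\frac{pq}{p+q}\,(p_\alpha+q_\alpha),
\end{equation}
with equality only if $(p_\alpha,q_\alpha)$ is proportional to $(p,q)$. This gives $\ex\ge0$.

Suppose that $\ex=0$. Then every $(p_\alpha,q_\alpha)$ is proportional to $(p,q)$, and their sum is $(p,q)$. Applying \eqref{eq:arg} to $h=y_1$ and $h=y_2$ shows that $u_1^\nu$ and $u_2^\nu$ vanish in $\Sigma^\nu$ only at $\infty$, to orders exactly $p$ and $q$. So $(u^\nu_1)^q/(u_2^\nu)^p$ is a holomorphic function on $\Sigma^\nu$. For large $R$ and $\nu$, it maps the $\alpha$th boundary circle into an arbitrarily small disk around $\rho(\hat u^\alpha)$. By the argument principle, it takes no value outside these disks. Its image is connected, so the numbers $\rho(\hat u^\alpha)$ all agree.

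(iii) If $S_1=S$, then $\kappa_{x^\nu}$ converges smoothly away from the points of $\hat x^1$, including near $\infty$. On a small disk avoiding those points, $u^\nu$ takes values in $\C^n$, where $\omega$ is exact. Its area there is a boundary integral, so area cannot concentrate. Thus $u^\nu$ and $\zeta^\nu$ converge smoothly away from the points of $\hat x^1$. In particular, $\hat u^1$ has contact $(p,q)$.

Now let $\hat x^1$ be safe, let $z_0$ be one of its points, and let $i$ be as in the definition of safety. Then $\hat u_i^1(z_0)$ is one of the values $1,\infty$, and for large $\nu$ the map $u^\nu_i$ omits the other on a small disk $\Delta$ around $z_0$. Choose $\eta>0$ so that $J^\nu=J_0$ whenever $y_i$ lies in $O:=\{|y_i|>1-\eta\}\cup\{\infty\}$. Let $B\subset O$ be a small closed disk around $\hat u^1_i(z_0)$. After shrinking $\Delta$, we have $u_i^\nu(\partial\Delta)\subset B$ for large $\nu$.

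Over the connected set $O\setminus B$, the map $u_i^\nu|_\Delta$ is proper and holomorphic. It omits one value there, so it omits them all. Since $\Delta$ is connected, $u_i^\nu(\Delta)\subset B$. Hence $\zeta^\nu$ is holomorphic on $\Delta$, and it converges there by Cauchy's formula.
\end{proof}

Suppose that $J$ satisfies \eqref{eq:generic}, and put $\loss:=|S|-\sum_\alpha\#\hat x^\alpha$. By the definition of the index,
\begin{equation}\label{eq:budget}
|S|-p-q=\loss+\ex+\tfrac12\sum_\alpha\ind(\hat x^\alpha,\hat u^\alpha).
\end{equation}
Every term on the right is nonnegative. Moreover, Lemma~\ref{lem:cpt}(ii) and \eqref{eq:generic} give
\begin{equation}\label{eq:split}
\ex+\tfrac12\sum_\alpha\ind(\hat x^\alpha,\hat u^\alpha)\ge1\qquad\text{if }r\ge2 .
\end{equation}

\subsection{Well-defined curve counts}\label{subsec:count}

Suppose that $|S|=p+q$. Let $\calM^J(S)$ be the space of $J$-curves with labels $S$ and contact $(p,q)$. For regular $J$, these curves have distinct points $x_s$ by \eqref{eq:generic}, and they form an oriented zero-dimensional manifold.

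\begin{lemma}
For regular $J$ the set $\calM^J(S)$ is finite. Its signed count $\#\calM(S)$ depends only on $N$, $p$, $q$ and the charges.
\end{lemma}

\begin{proof}
Take a sequence of such curves, for a fixed regular $J$ or along a regular path. All terms in \eqref{eq:budget} vanish, so $r=1$ by \eqref{eq:split}. Since $\loss=0$, we have $S_1=S$ and the points of $\hat x^1$ are distinct. By Lemma~\ref{lem:cpt}(iii), a subsequence converges in the moduli space. So $\calM^J(S)$ is compact, and a regular path gives a compact oriented cobordism.
\end{proof}

Let $\bv$ be a tuple with $v_1+\dots+v_k=(d_1,d_2)$. Let $S(\bv)$ consist of the labels $1,\dots,k$ with charges $v_1,\dots,v_k$, together with $d_1$ labels of charge $(-1,0)$ and $d_2$ labels of charge $(0,-1)$. Then $|S(\bv)|=\ell(\bv)+1$.

\begin{definition}
If $\ell(\bv)=p+q-1$, put
\[
T_{p,q}(\bv):=\frac{\#\calM(S(\bv))}{d_1!\,d_2!}.
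\]
Otherwise put $T_{p,q}(\bv):=0$.
\end{definition}

\subsection{The balancing relation}\label{subsec:rel}

\begin{proof}[Proof of Proposition~\ref{prop:key}(a)]
Let $v_1=(i,j)$ with $i,j\ge1$. We may assume $\ell(\bv)=p+q$, since otherwise all terms of \eqref{eq:bal} vanish. Put $S=S(\bv)$, so that $|S|=p+q+1$, and fix a regular $J\in\calJ_S$.

Let $\calM$ be the space of curves with labels $S$ and contact $(p,q)$ for which the points $x_s$, $s\ne1$, are distinct. The point $x_1$ may coincide with one of them. All such configurations are safe, because both entries of $v_1$ are positive and no charge has two negative entries. The equations are already transverse along each stratum, so $\calM$ is a smooth oriented surface without boundary.

For $s\ne1$, let $S/s$ be obtained by merging $1$ and $s$ into one label of charge $v_1+v_s$. When $x_1=x_s$, the map $\kappa_x$ takes values in the hyperplane $\{w_1=w_s\}=\PP_{S/s}$, and $J$ restricts there to a regular element of $\calJ_{S/s}$. Hence $x_1-x_s$ vanishes transversely on $\calM$, and its zero set, with signs, is $\calM^J(S/s)$.

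Put $\delta_s=\det(v_1,v_s)$ and consider
\[
F:\calM\to\CP^1,\qquad F(x,u)=\prod_{s\ne1}(x_1-x_s)^{\delta_s}.
\]
The exponents sum to zero, so $F$ is affine invariant. Let $Z\subset\CP^1$ be the closed set of limits of $F$ along sequences in $\calM$ with no convergent subsequence. We claim that $Z$ is a countable subset of $\C^*$. Apply Lemma~\ref{lem:cpt} to such a sequence. The left side of \eqref{eq:budget} now equals $1$.

Suppose that $r=1$. At most one label is missing from $S_1$. The charges in $S_1$ sum to zero and each charge is nonzero, so in fact $S_1=S$. The sequence does not converge in $\calM$, so by Lemma~\ref{lem:cpt}(iii) two of the points $\hat x_s^1$ with $s\ne1$ coincide. By \eqref{eq:budget}, this is the only coincidence and the limit curve has index zero. There are countably many such curves. The values of $F$ tend to the value of its defining formula at $\hat x^1$, which lies in $\C^*$.

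Suppose that $r\ge2$. By \eqref{eq:split} we have $\loss=0$, so the $S_\alpha$ partition $S$ and each $\hat x^\alpha$ has distinct points. Either $\ex=1$ and all the limit curves have index zero, or $\ex=0$ and they form one matching pair of total index two. In both cases there are countably many possibilities. Write $F=\prod_\alpha F_\alpha$, where $F_\alpha$ collects the factors with $s\in S_\alpha$. The charges in $S_\alpha$ sum to zero, so $F_\alpha$ is affine invariant and can be evaluated in the $\alpha$th coordinate. If $1\notin S_\alpha$, then $x_1^\nu\to\infty$ in that coordinate, and $F_\alpha\to1$. If $1\in S_\alpha$, then $F_\alpha\to F_\alpha(\hat x^\alpha)\in\C^*$. This proves the claim.

Thus $F$ is proper over the connected open set $\CP^1\setminus Z$, which contains $0$ and $\infty$. Its degrees over these two points agree, which says that
\[
\sum_{s\ne1}\delta_s\,\#\calM(S/s)=0 .
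\]
The labels $s\neq 1$ are of three kinds:
\begin{itemize}
\item for the $d_1$ labels of charge $(-1,0)$, we have $\delta_s=j$ and $S/s=S((i-1,j),v_2,\dots,v_k)$;
\item for the $d_2$ labels of charge $(0,-1)$, we have $\delta_s=-i$ and $S/s=S((i,j-1),v_2,\dots,v_k)$;
\item for $s=m\in\{2,\dots,k\}$, we have $S/s=S(v_1+v_m,v_2,\dots,\widehat{v_m},\dots,v_k)$.
\end{itemize}
Dividing by $d_1!\,d_2!$ gives \eqref{eq:bal}.
\end{proof}

\subsection{Curves with one pole}\label{subsec:one}

\begin{proof}[Proof of Proposition~\ref{prop:key}(b)]
By \eqref{eq:bal} with $k=1$, the number $v!\,T_{p,q}(v)=\#\calM(S(v))$ is the same for all $v$ with $|v|=p+q-1$. We compute it for $v=(p,q-1)$. Put the pole at $0$, and call the other points $\xi_1,\dots,\xi_p$ and $\eta_1,\dots,\eta_{q-1}$.

First take $J=J_0$. Then $\zeta=0$, the operator $D$ is invertible on functions vanishing at $\infty$, and
\[
1-u_1=\prod_{s=1}^p(1-\xi_s/z),\qquad 1-u_2=\prod_{s=1}^{q-1}(1-\eta_s/z).
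\]
In terms of elementary symmetric functions, contact $(p,q)$ means
\begin{equation}\label{eq:sym}
\sigma_1(\xi)=\dots=\sigma_{p-1}(\xi)=0,\qquad\sigma_1(\eta)=\dots=\sigma_{q-1}(\eta)=0 .
\end{equation}
So $\eta=0$ and the $\xi_s$ are the roots of $z^p=c$, where $c\ne0$ because $u$ is nonconstant. After normalizing $\xi_p=1$, the holomorphic system \eqref{eq:sym} has $(p-1)!$ solutions, each of multiplicity $(q-1)!$. These configurations are safe, since the $\eta_s$ have first charge zero.

Now consider $J^\nu$-curves with contact $(p,q)$, for regular $J^\nu\to J_0$. In Lemma~\ref{lem:cpt}, the set $S_1$ contains the label of the pole and has total charge zero, so $S_1=S(v)$. By part (iii) of that lemma, the curves subconverge to one of the solutions above. Near each of these, the implicit function theorem solves \eqref{eq:log} for $\zeta$ in terms of $x$. What remains is a small perturbation of \eqref{eq:sym}, whose zeros carry their usual signs because $D$ is close to an invertible complex linear operator. The signed count is therefore $(p-1)!\,(q-1)!$.
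\end{proof}

\section{Symplectic embedding obstructions}

In \S\ref{subsec:area} we bound the area of our curves from both sides, which completes the proof of Proposition~\ref{prop:key}. We deduce Theorem~\ref{thm:main} in \S\ref{subsec:proof}.

\subsection{Area estimates}\label{subsec:area}

Let $\lambda=\frac1{2\pi}\sum_i\mu_i\,d\arg y_i$ be the standard primitive of the symplectic form on $\C^n$. One lemma gives both bounds.

\begin{lemma}\label{lem:area}
Let $C\subset\R^n_{\ge0}$ be compact, and let $\Sigma\subsetneq\CP^1$ be a compact region with smooth boundary. Let $f$ be a meromorphic map from a neighborhood of $\Sigma$ to $\C^n$ which sends a neighborhood of $\partial\Sigma$ into $\mu^{-1}(C)$. Let $z_1,\dots,z_k\in\Int\Sigma$ be distinct points which include all poles of $f$. If $o_1,\dots,o_k\in\Z^n$ satisfy $\ord_{z_j}f_i\ge o_{j,i}$ for all $i$ and $j$, then
\[
\int_{\partial\Sigma}f^*\lambda\ \ge\ \sum_{j=1}^k\,\min_{m\in C}\langle m,o_j\rangle .
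\]
\end{lemma}

\begin{proof}
Put
\[
g(y)=\max_{m\in C}\ \sum_i m_i\Big(1+\log\frac{\pi|y_i|^2}{m_i}\Big),
\]
where terms with $m_i=0$ are zero. This is an upper semicontinuous maximum of plurisubharmonic functions, so it is plurisubharmonic. For $s,t\geq 0$ we have $s(1+\log(t/s))\le t$, with equality when $s=t$. Hence $g(y)=\pi|y|^2$ on $\mu^{-1}(C)$.

Choose an affine coordinate $z$ defined on all of $\Sigma$, and put $\gamma_j=\min_{m\in C}\langle m,o_j\rangle$. The function
\[
g\circ f-\sum_j\gamma_j\log|z-z_j|^2
\]
is subharmonic away from the $z_j$ and bounded above near them, so it extends subharmonically. It is smooth near $\partial\Sigma$, and its outward flux through $\partial\Sigma$ is thus nonnegative. The flux of $\pi|f|^2$ is $4\pi\int_{\partial\Sigma}f^*\lambda$, and that of each $\log|z-z_j|^2$ is $4\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(c)]
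Call the embedding $\iota$. We may assume that $\iota$ is the identity near $0$, after composing with a Hamiltonian diffeomorphism supported in the interior of the target. Indeed, first move $\iota(0)$ to $0$. Then join the germ of $\iota$ to the identity using $\iota(ty)/t$ and a path in $\mathrm{Sp}(2n)$, and cut off the generating Hamiltonian.

Put $L=\min\{pa,qb\}$, fix $0<\tau<1$, and consider the $2n$-dimensional ellipsoids
\[
E=E(\tau a,\tau b,\tau L,\dots,\tau L),\qquad E'=E(\tau^2a,\tau^2b,\tau^2L,\dots,\tau^2L).
\]
After rescaling source and target by a common factor, the compact set $\iota(E)$ lies in $W:=\D^n\cap(\Int X_\Omega\times\C^N)$. Choose $J\in\calJ_{S(\bv)}$ equal to $\iota_*J_0$ on $\iota(E)$ and to $J_0$ outside a compact set $K$, where $\iota(E)\subset\Int K$ and $K\subset W$. By Lemma~\ref{lem:reg} with $U=\Int K\setminus\iota(E)$, we can take $J$ to be regular. Since $T_{p,q}(\bv)\ne0$, there is a curve $(x,u)\in\calM^J(S(\bv))$. Choose compact regions $\Sigma_\pm\subset\CP^1$ with smooth boundary such that
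\begin{align*}
u^{-1}(\iota(E'))&\subset\Int\Sigma_-,& \Sigma_-&\subset u^{-1}(\iota(\Int E)),\\
u^{-1}(K)&\subset\Int\Sigma_+,& \Sigma_+&\subset u^{-1}(W).
\end{align*}

Apply Lemma~\ref{lem:area} to the holomorphic map $\iota^{-1}\circ u$ on $\Sigma_-$. Take $C=\mu(E\setminus\Int E')$ and the single point $\infty$, with $o=(p,q,1,\dots,1)$. By Stokes' theorem,
\[
\int_{\Sigma_-}u^*\omega\ge\tau^2L .
\]
Next apply it to $u$ on $\Sigma=\CP^1\setminus\Int\Sigma_+$, where $u$ is meromorphic. Take $C=\Omega\times[0,\pi]^N$ and the poles $x_1,\dots,x_k$, with $o_j=-v_j$. This gives
\[
\int_{\Sigma_+}u^*\omega=-\int_{\partial\Sigma}u^*\lambda\le\sum_j\|v_j\|^*_\Omega .
\]
We have $\Sigma_-\subset\Sigma_+$, and $u^*\omega\ge0$ by tameness. Hence $\tau^2L\le\sum_j\|v_j\|_\Omega^*$. Now let $\tau\to1$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
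We use induction on the length of $\bv$. Put $\ell=\ell(\bv)$, choose $p,q$ by Lemma~\ref{lem:pq}, and write $T=T_{p,q}$. If $T(\bv)\ne0$, then Proposition~\ref{prop:key}(c) gives
\[
c_\ell(a,b)\le\min\{pa,qb\}\le\sum_j\|v_j\|^*_\Omega,
\]
and we are done.

Suppose that $T(\bv)=0$. Since $T$ is balanced, Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:final}
T(\bv)=T(\Gamma_\ell)\,\phi(\bv)+\sum_{\substack{\{I_1,\dots,I_r\}\\ r\ge2}}T(\Gamma_{\ell_{I_1}},\dots,\Gamma_{\ell_{I_r}})\,\phi(\bv_{I_1})\cdots\phi(\bv_{I_r}).
\end{equation}
The first term on the right is nonzero by Proposition~\ref{prop:key}(b), so some term of the sum is nonzero too. For that term,
\[
c_\ell(a,b)\le\min\{pa,qb\}\le\sum_{\alpha=1}^r c_{\ell_{I_\alpha}}(a,b)\le\sum_{\alpha=1}^r\sum_{j\in I_\alpha}\|v_j\|^*_\Omega=\sum_{j=1}^k\|v_j\|^*_\Omega .
\]
The second inequality is Proposition~\ref{prop:key}(c) for the tuple $(\Gamma_{\ell_{I_1}},\dots,\Gamma_{\ell_{I_r}})$ and the identity embedding of $E(a,b)\times\C^N$. The third is the induction hypothesis for the tuples $\bv_{I_\alpha}$. When $k=1$ the sum in \eqref{eq:final} is empty, so only the first case occurs. This starts the induction.
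\end{proof}

\section{Enumerative implications}\label{sec:enum}

We end by showing that \eqref{eq:final} has a single term in the coprime case, and by comparing with known counts.

\subsection{The coprime case}

\begin{proof}[Proof of Corollary~\ref{cor:enum}]
Consider a partition with $r\ge2$ in \eqref{eq:final}. For each block, Lemma~\ref{lem:pq} gives $p_\alpha,q_\alpha$ with $p_\alpha+q_\alpha=\ell_{I_\alpha}+1$ and $c_{\ell_{I_\alpha}}(q,p)\le\min\{qp_\alpha,pq_\alpha\}$. The numbers $\ell_{I_\alpha}+1$ sum to $p+q$, so each is less than $p+q$. As $\gcd(p,q)=1$, no $(p_\alpha,q_\alpha)$ is proportional to $(p,q)$, and \eqref{eq:avg} is strict. Summing gives
\[
\sum_\alpha c_{\ell_{I_\alpha}}(q,p)<pq=\min\{pa,qb\}.
\]
By Proposition~\ref{prop:key}(c) for the identity embedding, this partition contributes zero. Finally, $T_{p,q}(\Gamma_{p+q-1})=1/p$ by Proposition~\ref{prop:key}(b).
\end{proof}

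\subsection{Computations}

\begin{example}
Let $\bv$ consist of $d$ copies of $(1,1)$, and put $t_d=\phi(\bv)/d!$. The identity $\epsilon=\epsilon*\phi$ becomes
\[
\frac1{(d!)^3}=\sum_{r\ge1}\ \sum_{\substack{d_1+\dots+d_r=d\\ d_1,\dots,d_r\geq 1}}\frac{t_{d_1}\cdots t_{d_r}}{r!\,(\Gamma_{3d_1-1}+\dots+\Gamma_{3d_r-1})!},
\]
which is the recursion of \cite[Thm.~A]{MiS}. For $(p,q)=(3d-1,1)$ we have $\Gamma_\ell=(\ell,0)$ in the relevant range, and we find $t_1=2$, $t_2=5$, $t_3=32$. By Corollary~\ref{cor:enum}, the numbers $T_{3d-1,1}(\bv)/d!$ are $1,1,4$ for $d=1,2,3$. These agree with the counts of rational plane curves with a maximal local tangency constraint in \cite{MS1}.
\end{example}

\end{document}
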